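\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts,dsfont}

\DeclareMathOperator{\voi}{VoI}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\ProbM}{\mathsf{P}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title[Value of Information in Shared Channels]{Value of Information in Shared Channels:\\ The Optimal Cost of Scheduling Many Gauss--Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scheduler observes $n$ independent Gauss--Markov processes and reveals $k$ of them in each time slot to a remote estimator. The usual design serves the processes whose updates are most valuable and predicts the others linearly. How far it is from the best joint design has remained open, because the choice of the served processes can itself carry information. In this article, we determine the optimal cost to first order as $n/k\to\infty$. Let $r=\frac1n\log\binom nk$, and let the processes have unit noise variance and pole $e^{\gamma r}$, where $\gamma<1$. We prove that the least mean-square error per process, over all causal schedulers and estimators, is $(1+o(1))/(2(1-\gamma)r)$. We also show that a value of information that is symmetric in each estimation mismatch yields a Nash equilibrium with a linear estimator. This equilibrium loses a factor of at least $(\frac13-o(1))\log(n/k)$ for random walks, and at least $(n/k)^{2\gamma-o(1)}$ for $0<\gamma<1$. The optimum is attained asymptotically by a scheduling criterion that is odd in the mismatch. Finally, we prove that the gain requires centralized scheduling: for $n$ random walks on a collision channel, with $n$ large, every protocol and every estimator incur an error of at least $n/24$, whereas a central scheduler attains $(1+o(1))\,n/(2\log n)$.
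\end{abstract}

\section{Introduction}
When many sensors or control loops share one communication channel, only a few can be served at a time. A scheduler that ignores the data can do little more than rotate through them. A scheduler that sees the data can serve those whose current errors are largest, as the try-once-discard protocol does~\cite{walsh}. In either design the receiver normally propagates the last delivered value of each process through the model until the next one arrives.

A schedule that depends on the data is, however, a message about the data. By observing which processes were served, the receiver may learn something about those that were not. The scheduler and the estimator therefore form a team with a non-classical information structure, and it is not clear that the usual design is a good one. To our knowledge, even the order of growth of the optimal cost with the number of processes has not been established when both decision makers are unrestricted.

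For a single loop with a price per packet, Soleymani, Baras, and Hirche~\cite{voi} found a way through this coupling. They measure the worth of a transmission by the change it causes in a value function, which they call the \emph{value of information}. They show that this quantity is symmetric in the estimation mismatch, and that the symmetry removes the effect of silence on the estimate. On a shared channel, which they do not consider, this idea again produces an equilibrium, but that equilibrium gives up the information in the schedule. In the present article, we compute how much this information is worth.

The answer is that, in a large network, it accounts for the optimal performance to first order. The best achievable error is the one that a digital link of $\log\binom nk$ nats per slot would permit, and the real numbers inside the packets do not improve the leading term.

\subsection{Related Work}
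For one integrator, {\AA}str\"om and Bernhardsson~\cite{astrom} showed that threshold sampling with mean interval $T$ has error $T/6$, against $T/2$ for periodic sampling. For one scalar Gauss--Markov process, Lipsa and Martins~\cite{lipsa} proved that a symmetric threshold and a linear predictor are jointly optimal. The global optimality of the equilibrium of~\cite{voi} for a single loop is the subject of~\cite{voi2}, on which nothing below depends.

For several processes, Molin and Hirche~\cite{molin} coordinated event triggers through a price, and Ornee and Sun~\cite{ornee} derived a Whittle index policy. Ramakanth \emph{et al.}~\cite{ramakanth} showed that age-based scheduling is nearly optimal among policies that ignore the current state, and pointed out that for other policies, such as maximum error first, scheduling and estimation may be coupled. Chen \emph{et al.}~\cite{chen} studied $n$ random walks on a collision channel. They proposed a threshold protocol with error about $en/6$ and compared it numerically with centralized greedy policies. Their lower bound applies to protocols that ignore the values of the processes.

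Our model is the dynamic version of the observation-driven scheduling problem of Vasconcelos and Mitra~\cite{vm}. For one-shot Gaussian sources, they proved that sending the largest measurement is person-by-person optimal, and conjectured that it is globally optimal for two sources. Vasconcelos and Zhang~\cite{vz} later found numerically that nonlinear estimators do better, with cost $0.303$ instead of $0.363$ for two independent standard sources. This is the closest earlier evidence of the effect studied here. These works do not treat processes with memory.

Several ingredients of our analysis have a history. That addresses carry information was emphasized by Gallager~\cite{gallager}, and actions are used as codewords in~\cite{gossner,cuff}. Estimation over a link of finite rate is governed by the sequential distortion-rate function~\cite{tatikonda} and the data-rate theorem~\cite{nair}. Quantizing a residual by its correlation with random Gaussian vectors appears in~\cite{sparc}. Our random-access bound uses the product structure of transcripts that is familiar from communication complexity~\cite{baryossef}.

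\subsection{Contributions and Outline}
Our main result, Theorem~\ref{thm:main}, gives the optimal cost of the joint design, including its leading constant. The lower bound holds for all causal policies. It does not follow from the bounds for finite-rate links, since each packet contains real numbers and so has infinite capacity. Corollary~\ref{cor:gap} shows that the symmetric equilibrium, maximum error first, and all age-based policies lose an unbounded factor for random walks and for slightly unstable processes. Theorem~\ref{thm:ra} gives a lower bound for random access that holds for all protocols and estimators, and so determines the order of the optimal cost in the setting of~\cite{chen}.

We formulate the problem in Section~\ref{sec:problem} and prove the results in Section~\ref{sec:results}. Section~\ref{sec:examples} contains two examples, and Section~\ref{sec:conclusion} concludes the article.

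\subsection{Preliminaries}
Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $[n]=\{1,\dots,n\}$. For $S\subseteq[n]$, the map $\Pi_S$ sets the coordinates in $S$ to zero and keeps the others. All policies are Borel measurable. We use two standard facts (see, e.g.,~\cite{blm}).
\begin{itemize}
\item[(G1)] If $F$ is an $\ell$-Lipschitz function of a standard Gaussian vector, then $\E e^{u(F-\E F)}\le e^{u^2\ell^2/2}$ for all $u\in\mathbb R$.
\item[(G2)] The maximum $Z$ of $M$ independent standard Gaussian variables has variance at most one, and $\E Z=(1+o(1))\sqrt{2\log M}$ as $M\to\infty$.
\end{itemize}

\begin{definition}[Nash equilibrium]
A pair of policies is a Nash equilibrium for a common loss if neither decision maker can lower the loss by changing only its own policy.
\end{definition}

\section{Scheduling over a Shared Channel}\label{sec:problem}
Consider $n$ independent scalar processes, collected in $x_t\in\mathbb R^n$, with
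\begin{equation}\label{eq:sys}
x_{t+1}=ax_t+w_t,\qquad x_0=0,
\end{equation}
where $a>0$ and the $w_t$ are independent standard Gaussian vectors. In each slot $t\ge1$, a scheduler selects a set $S_t\subset[n]$ of size $k<n$, and the estimator receives
\[
b_t=\big(S_t,(x_{t,j})_{j\in S_t}\big).
\]
The two decision makers may share a random element $\omega$ that is independent of the noise. Their information sets are
\[
\mathcal I^s_t=\{\omega,x_1,\dots,x_t\},\qquad \mathcal I^e_t=\{\omega,b_1,\dots,b_t\}.
\]
A scheduling policy $\pi$ maps $\mathcal I^s_t$ to $S_t$, and an estimation policy $\mu$ maps $\mathcal I^e_t$ to $\hat x_t\in\mathbb R^n$. We put $\hat x_0=0$ and $e_t=x_t-\hat x_t$. The loss per process and its optimal value are
\begin{equation}\label{eq:loss}
\Phi_N(\pi,\mu)=\frac1{nN}\sum_{t=1}^N\E\|e_t\|^2,\qquad
\Phi=\limsup_{N\to\infty}\Phi_N,\qquad D=\inf_{\pi,\mu}\Phi(\pi,\mu).
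\end{equation}

We write $\alpha=k/n$ for the served fraction and $r=\frac1n\log\binom nk$ for the largest entropy of one scheduling decision, per process. Asymptotic statements refer to any sequence of pairs $(n,k)$ with $\alpha\to0$, and to the pole
\begin{equation}\label{eq:regime}
a=e^{\gamma r},\qquad \gamma\in\mathbb R\ \text{fixed}.
\end{equation}
The case $\gamma=0$ is that of random walks. Since $\alpha\log(1/\alpha)\le r\le\alpha\log(e/\alpha)$, we have
\begin{equation}\label{eq:limits}
r\to0,\qquad nr\to\infty,\qquad r/\alpha=(1+o(1))\log(1/\alpha)\to\infty .
\end{equation}

\begin{remark}
The same problem describes $n$ control loops whose controller hears all packets. Add an input $u_t$ to \eqref{eq:sys} for $t\ge1$, and let the stage cost be $\|x_t\|^2+\nu\|u_t\|^2$ with $\nu>0$. Let $H>0$ solve $H=1+a^2H\nu/(H+\nu)$, use $H$ as the terminal weight, and put $G=aH/(H+\nu)$. Completing the square, as in~\cite[Lemma~1]{voi}, shows that the average cost per loop equals
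\[
H\Big(1+\frac1N\Big)+\frac{(H+\nu)G^2}{nN}\sum_{t=1}^N\E\|x_t+u_t/G\|^2 .
\]
The state is the uncontrolled process plus a linear function of past inputs, which both decision makers know. Hence $x_t+u_t/G$ is the error of an arbitrary estimate of the uncontrolled process, and the last term is $(H+\nu)G^2\Phi_N$. As $a\to1$, $H$ stays bounded and $(H+\nu)G^2\to1$, so the asymptotic laws below also hold for the control cost.
\end{remark}

\section{Quantification of the Optimal Cost}\label{sec:results}
We first extend the equilibrium of~\cite{voi} to the shared channel and bound its cost from below. We then find the optimal cost, and finally turn to random access.

\subsection{The Symmetric Value of Information}
The \emph{linear predictor} $\mu^\circ$ sets $\hat x_{t,j}=x_{t,j}$ for $j\in S_t$ and $\hat x_{t,j}=a\hat x_{t-1,j}$ otherwise. Its mismatch before the decision and its error after the decision obey
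\begin{equation}\label{eq:mismatch}
\tilde e_t=ae_{t-1}+w_{t-1},\qquad e_t=\Pi_{S_t}\tilde e_t .
\end{equation}
The scheduler can compute these quantities whichever estimator is in use.

\begin{definition}[Value of information]
Fix a horizon $N$, let $V_{N+1}=0$, and define
\[
V_t(\tilde e)|_S=\|\Pi_S\tilde e\|^2+\E V_{t+1}(a\Pi_S\tilde e+w_t),\qquad V_t(\tilde e)=\min_{|S|=k}V_t(\tilde e)|_S .
\]
The value of information of the set $S$ is $\voi_t(S)=V_t(\tilde e_t)|_{\emptyset}-V_t(\tilde e_t)|_S$.
\end{definition}

We call a scheduling policy \emph{symmetric} if $S_t$ is a function of $\omega$ and of the magnitudes $|\tilde e_{v,j}|$, $v\le t$, $j\in[n]$. Maximum error first and all age-based policies are symmetric.

\begin{lemma}\label{lem:sym}
Under a symmetric scheduling policy, the linear predictor equals $\E[x_t\mid\mathcal I^e_t]$.
\end{lemma}

\begin{proof}
Fix $j$ and $u<t$. Consider the event that the last delivery of process $j$ up to time $t$ occurred at time $u$, where $u=0$ if there was none. Reverse the signs of $w_{u,j},\dots,w_{t-1,j}$. This involution preserves the probability measure. On the event, induction over $v\le t$ shows that it preserves every $|\tilde e_{v,i}|$, and therefore the schedule, the event itself, and $b_1,\dots,b_t$. It reverses the sign of $e_{t,j}$. Since $e_{t,j}=0$ when $j\in S_t$, summing over $u$ gives $\E[e_{t,j}\mid\mathcal I^e_t]=0$.
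\end{proof}

\begin{proposition}\label{prop:nash}
Let $\pi^\circ$ select a set of size $k$ that maximizes $\voi_t$, with ties broken in a fixed order. Then $(\pi^\circ,\mu^\circ)$ is a Nash equilibrium for $\Phi_N$.
\end{proposition}

\begin{proof}
By dynamic programming, $\pi^\circ$ is a best response to $\mu^\circ$. The law of $w_t$ is invariant under changing the sign of any coordinate. Backward induction thus shows that $V_t|_S$ and $V_t$ are even in each coordinate. So $\pi^\circ$ is symmetric, and $\mu^\circ$ is a best response by Lemma~\ref{lem:sym}.
\end{proof}

Let $D^\circ=\liminf_{N\to\infty}\inf_\pi\Phi_N(\pi,\mu^\circ)$ be the long-run cost of this equilibrium. It is a lower bound for every scheduler combined with the linear predictor. By Lemma~\ref{lem:sym}, it is also a lower bound for every symmetric scheduler combined with any estimator.

\begin{proposition}\label{prop:linear}
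If $a=1$, then $D^\circ\ge\frac n{6k}-\frac12$. If \eqref{eq:regime} holds with $\gamma>0$, then $rD^\circ\ge(n/k)^{2\gamma-o(1)}$.
\end{proposition}

\begin{proof}
Let $a=1$. We use the quartic function known from optimal sampling of Brownian motion. Put $g=1/(3\alpha)$, and let $f(y)=gy^2-y^4/6$ for $y^2\le3g$ and $f(y)=3g^2/2$ otherwise. Then $f$ is continuously differentiable, $0\le f\le3g^2/2$, and $f(y)+y^4/6-gy^2$ is convex. For a standard Gaussian variable $v$, Jensen's inequality gives
\[
\E f(y+v)\ge f(y)+g-y^2-\tfrac12 .
\]
A delivery lowers $f$ by at most $3g^2/2$, and there are $kN$ deliveries. Summing over processes and slots in \eqref{eq:mismatch}, we obtain for every scheduler
\[
\Phi_N\ge g-\frac12-\frac32\alpha g^2-\frac{3g^2}{2N}=\frac1{6\alpha}-\frac12-\frac{3g^2}{2N}.
\]

Now let $\gamma>0$. Fix $\varepsilon\in(0,1)$, and put $m_0=\lfloor(1-\varepsilon)/\alpha\rfloor$ and $\varsigma_m^2=(a^{2m}-1)/(a^2-1)$. Count time $0$ as a delivery of every process, i.e., put $S_0=[n]$. If process $j$ was last delivered at time $t-m$, then $e_{t,j}=\sum_{i=1}^ma^{i-1}w_{t-i,j}$. This sum is Gaussian with variance $\varsigma_m^2$ and is independent of $S_{t-m}$. For $m\ge m_0$, it lies in $[-\varsigma_{m_0},\varsigma_{m_0}]$ with probability at most $\varsigma_{m_0}/\varsigma_m\le a^{m_0-m}$. Therefore,
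\[
\ProbM(|e_{t,j}|\le\varsigma_{m_0})\le\sum_{m=0}^t\ProbM(j\in S_{t-m})\min\{1,a^{m_0-m}\}.
\]
The average of the right side over $j$ and $t\le N$ is at most $(\alpha+1/N)(m_0+a/(a-1))$. By \eqref{eq:limits}, $\alpha a/(a-1)\to0$, and so $D^\circ\ge(\varepsilon-o(1))\varsigma_{m_0}^2$. Finally, $r\varsigma_{m_0}^2=(1/\alpha)^{2\gamma(1-\varepsilon)+o(1)}$, and $\varepsilon$ is arbitrary.
\end{proof}

\subsection{The Value of the Schedule}
The next two lemmas lead to a lower bound for arbitrary policies. The first says that a process is exponentially unlikely to stay near any path chosen in advance. Fix an integer $L\ge1$ and a number $\eta>0$ such that $\lambda:=a+\eta>1$, and put $\beta=(\lambda^2-1)/2$.

\begin{lemma}\label{lem:exp}
Let $\xi_{t+1}=a\xi_t+v_t$, where $\xi_0$ is a constant and the $v_t$ are independent standard Gaussian variables. For any constants $z_0,\dots,z_L$, the variable
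\begin{equation}\label{eq:psi}
\psi=\sum_{t=0}^{L-1}\Big(\eta(\xi_t-z_t)v_t-\frac{\eta^2}2(\xi_t-z_t)^2\Big)-\beta(\xi_L-z_L)^2+L\log\lambda
\end{equation}
satisfies $\E e^\psi\le1$.
\end{lemma}

\begin{proof}
The exponential of the sum in \eqref{eq:psi} is the density of a probability measure under which the variables $v'_t=v_t-\eta(\xi_t-z_t)$ are independent and standard Gaussian. Under this measure, $\xi_{t+1}=\lambda\xi_t-\eta z_t+v'_t$. Thus $\xi_L$ is Gaussian with variance $\varsigma^2=(\lambda^{2L}-1)/(\lambda^2-1)$. Whatever its mean is, the expectation of $e^{-\beta(\xi_L-z_L)^2}$ is at most $(1+2\beta\varsigma^2)^{-1/2}=\lambda^{-L}$.
\end{proof}

For a window that starts at time $s\ge0$, let $T$ be the random set of processes delivered in the slots $s+1,\dots,s+L$. Let $\psi_j$ be \eqref{eq:psi} with $\xi_t=x_{s+t,j}$, $v_t=w_{s+t,j}$, and $z_t=\hat x_{s+t,j}$. We write $\mathcal F_s=\sigma(\omega,w_0,\dots,w_{s-1})$.

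\begin{lemma}\label{lem:window}
Consider any scheme that delivers at most $k$ processes per slot, has $\mathcal F_t$-measurable estimates $\hat x_t$, and has $\Phi<\infty$. If $\E\sum_{j\notin T}\psi_j\le\kappa L$ for every $s$, then
\begin{equation}\label{eq:window}
(1-\alpha L)\log\lambda-\frac\kappa n\le\Big(\frac{\eta^2}2+\frac\beta L\Big)\Phi+\eta\sqrt{\alpha\Phi}.
\end{equation}
\end{lemma}

\begin{proof}
Put $G_j=\sum_{t=s}^{s+L-1}e_{t,j}w_{t,j}$ and $E_s=\sum_{t=s}^{s+L-1}\E\|e_t\|^2$. Since $w_t$ is independent of $\mathcal F_t$, we have $\E G_j=0$ and $\sum_j\E G_j^2=E_s$. As $|T|\le kL$, the Cauchy--Schwarz inequality gives
\[
-\E\sum_{j\notin T}G_j=\E\sum_{j\in T}G_j\le\sqrt{kLE_s}.
\]
The hypothesis therefore implies
\[
(n-kL)L\log\lambda-\kappa L\le\frac{\eta^2}2E_s+\beta\E\|e_{s+L}\|^2+\eta\sqrt{kLE_s}.
\]
Average over $s=0,\dots,N-1$, use the concavity of the square root, and let $N\to\infty$. The upper limits of the averages of $E_s$ and $\E\|e_{s+L}\|^2$ are at most $nL\Phi$ and $n\Phi$. Division by $nL$ gives \eqref{eq:window}.
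\end{proof}

We can now determine the optimal cost.

\begin{theorem}\label{thm:main}
Let $k/n\to0$ and $a=e^{\gamma r}$. If $\gamma<1$, then
\[
D=\frac{1+o(1)}{2(1-\gamma)r}=\frac{1+o(1)}{2(1-\gamma)}\cdot\frac{n}{k\log(n/k)}.
\]
If $\gamma\ge1$, then $rD\to\infty$.
\end{theorem}

\begin{proof}
We prove the lower bound in the first part and construct a policy pair in the second.

\emph{Lower bound.} Take any policy pair with $\Phi<\infty$, and fix a window. For each deterministic sequence $\iota=(S'_1,\dots,S'_L)$ of sets of size $k$, let $T(\iota)$ be their union. Feed the estimator with the actual packets up to time $s$, and afterwards with the packets that the schedule $\iota$ would produce. Let $\psi_j^\iota$ be defined from the resulting estimates.

Given $\mathcal F_s$ and the paths of the processes in $T(\iota)$, these estimates are constants, and the remaining processes are independent and obey \eqref{eq:sys}. Lemma~\ref{lem:exp} gives $\E\exp\sum_{j\notin T(\iota)}\psi_j^\iota\le1$. The actual schedule is one of the $e^{nrL}$ sequences $\iota$, so
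\[
\E\exp\sum_{j\notin T}\psi_j\le\sum_\iota\E\exp\sum_{j\notin T(\iota)}\psi^\iota_j\le e^{nrL}.
\]
By Jensen's inequality, Lemma~\ref{lem:window} applies with $\kappa=nr$.

Fix $\theta>\max\{0,-\gamma\}$, and choose $\eta=\theta r$ and $L=\lceil(\alpha r)^{-1/2}\rceil$. By \eqref{eq:limits}, $\alpha L\to0$ and $rL\to\infty$. Moreover, $\log\lambda=(\gamma+\theta+o(1))r$ and $\beta/L=o(r^2)$. Suppose that $r\Phi\to d<\infty$ along a sequence of systems and policies. Then $\alpha\Phi\to0$, and dividing \eqref{eq:window} by $r$ yields
\[
\gamma+\theta-1\le\theta^2d/2 .
\]
For $\gamma<1$, the choice $\theta=2(1-\gamma)$ gives $d\ge1/(2(1-\gamma))$. For $\gamma\ge1$, the inequality fails for small $\theta$, so no finite $d$ is possible.

\emph{Upper bound.} Let $\gamma<1$, and fix $\varepsilon>0$ with $\gamma(1+\varepsilon)<1$. Put
\[
\sigma=\frac1{\sqrt{1-\gamma}},\quad h=\sqrt{nr},\quad R_*=\sigma\sqrt{\frac n{2r}},\quad R_1=(1+\varepsilon)R_*,\quad R_2=(1+2\varepsilon)R_* .
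\]
Then $R_*^2/n$ is the claimed cost, $R_*h=\sigma n/\sqrt2$, and $R_*/h=\sigma/(\sqrt2\,r)\to\infty$. Below, $c_1,c_2,C$, and the integer $K$ are positive constants that depend only on $\gamma$ and $\varepsilon$, and $C$ may change from line to line.

Let $\omega$ contain independent standard Gaussian vectors $c_t(S)\in\mathbb R^n$, one for each slot $t$ and each set $S$ of size $k$. The slots divisible by $K$ are \emph{refresh slots}. In these, the scheduler cycles through $m=\lceil n/k\rceil$ fixed sets that cover $[n]$, and the estimator performs one step of the linear predictor. The other slots are \emph{coding slots}. In these, the estimator disregards the delivered values and sets
\begin{equation}\label{eq:decoder}
\hat x_t=a\hat x_{t-1}+\sigma c_t(S_t).
\end{equation}

The scheduler maintains a decomposition $e_t=p_t+q_t$ with $p_0=q_0=0$, which the estimator need not know. In a coding slot it selects
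\begin{equation}\label{eq:rule}
S_t=\arg\max_S\,\langle c_t(S),u_{t-1}\rangle ,
\end{equation}
where $u_{t-1}=p_{t-1}/\|p_{t-1}\|$, or a fixed unit vector if $p_{t-1}=0$. It then forms
\[
(\bar p_t,\bar q_t)=
\begin{cases}
\big(ap_{t-1}+w_{t-1}-\sigma c_t(S_t),\ aq_{t-1}\big)&\text{in a coding slot},\\
\big(\Pi_{S_t}(ap_{t-1}+w_{t-1}),\ a\Pi_{S_t}q_{t-1}\big)&\text{in a refresh slot}.
\end{cases}
\]
Finally, it puts $d_t=\bar p_t\mathds 1\{\|\bar p_t\|>R_2\}$, $p_t=\bar p_t-d_t$, and $q_t=\bar q_t+d_t$. Thus $e_t=p_t+q_t$ and $\|p_t\|\le R_2$ at all times. It remains to show that $q_t$ is negligible.

Condition on the noise and the codewords that determine $p_1,\dots,p_{t-1}$, and write $\E_{t-1}$ for this conditional expectation. Let $y=\|p_{t-1}\|=\rho R_*$. In a coding slot, $c_t(S_t)=Zu_{t-1}+c^\perp$, where $Z$ is the maximum of $e^{nr}$ independent standard Gaussian variables, and $c^\perp$ is an independent standard Gaussian vector in the orthogonal complement of $u_{t-1}$. By (G2), $\E Z=(\sqrt2+o(1))h$ and $\E Z^2=o(n)$. Hence, uniformly for $\rho\le1+2\varepsilon$,
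\begin{align*}
\E_{t-1}\|\bar p_t\|^2-y^2&=(a^2-1)y^2-2a\sigma y\E Z+n+\sigma^2(n-1+\E Z^2)\\
&=n\big(\gamma\sigma^2\rho^2-2\sigma^2\rho+1+\sigma^2+o(1)\big)\\
&=n\sigma^2\big((\rho-1)(\gamma(\rho+1)-2)+o(1)\big).
\end{align*}
The product in the last line is negative and bounded away from zero for $\rho\in[1+\varepsilon,1+2\varepsilon]$. In a refresh slot, $\E_{t-1}\|\bar p_t\|^2\le a^2y^2+n\le y^2+Cn$. We now use Jensen's inequality, the bound $\sqrt{y^2+z}\le y+z/(2y)$, and $n/R_*=\sqrt2h/\sigma$. They give constants $c_1,c_2$, not depending on $K$, such that for large $n/k$
\begin{equation}\label{eq:drift}
\begin{aligned}
\E_{t-1}\|\bar p_t\|&\le y-c_1h&&\text{in a coding slot with }y\ge R_1,\\
\E_{t-1}\|\bar p_t\|&\le\max\{y,R_1\}+c_2h&&\text{in every slot}.
\end{aligned}
\end{equation}
In either kind of slot, $\|\bar p_t\|$ is a $\sqrt{1+\sigma^2}$-Lipschitz function of a standard Gaussian vector. In a coding slot, this vector consists of $w_{t-1}$, $c^\perp$, and the variables whose maximum is $Z$. Since $h\to\infty$, (G1) gives
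\begin{equation}\label{eq:mgf}
\E_{t-1}\exp(\|\bar p_t\|/h)\le\exp\big(\E_{t-1}\|\bar p_t\|/h+o(1)\big).
\end{equation}

Choose $K\ge2+2c_2/c_1$, and define
\[
Y_t=\exp\Big(\|\bar p_t\|/h+\tfrac{c_1}2(t\bmod K)\Big),\qquad Y_0=1 .
\]
The second term in the exponent rises by $c_1/2$ in a coding slot and falls by at least $c_2+c_1/2$ in a refresh slot. Also, $y\le\|\bar p_{t-1}\|$. Treating the cases $y\ge R_1$ and $y<R_1$ separately in \eqref{eq:drift} and \eqref{eq:mgf}, we obtain
\[
\E Y_t\le e^{-c_1/4}\E Y_{t-1}+Ce^{R_1/h}.
\]
Therefore, $\sup_t\E e^{\|\bar p_t\|/h}\le Ce^{R_1/h}$. The function $z^2e^{-z/h}$ decreases for $z\ge2h$, and $R_2\ge2h$ for large $n/k$. Thus
\begin{equation}\label{eq:overflow}
\sup_t\E\|d_t\|^2\le CR_2^2e^{-(R_2-R_1)/h}=CR_2^2\exp\Big(-\frac{\varepsilon\sigma}{\sqrt2\,r}\Big).
\end{equation}

Every coordinate of $q_t$ is reset at least once in any $Km$ consecutive slots. It follows that
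\[
\|q_t\|\le e^{|\gamma|rKm}\sum_{t-Km<v\le t}\|d_v\| ,
\]
where $d_v=0$ for $v\le0$. Since $m\le2/\alpha$ and $rm\le2\log(e/\alpha)$, the number $Kme^{|\gamma|rKm}$ is at most polynomial in $1/\alpha$. The exponential factor in \eqref{eq:overflow} is smaller than every power of $\alpha$, because $1/r\ge1/(\alpha\log(e/\alpha))$. Minkowski's inequality now gives $\sup_t\E\|q_t\|^2=o(R_*^2)$. Consequently,
\[
\Phi\le\big((1+2\varepsilon)^2+o(1)\big)R_*^2/n ,
\]
and letting $\varepsilon\to0$ completes the proof.
\end{proof}

Proposition~\ref{prop:linear}, Theorem~\ref{thm:main}, and \eqref{eq:limits} together quantify the loss caused by symmetry.

\begin{corollary}\label{cor:gap}
As $k/n\to0$,
\[
\frac{D^\circ}{D}\ge
\begin{cases}
\big(\tfrac13-o(1)\big)\log(n/k)&\text{if }\gamma=0,\\[2pt]
(n/k)^{2\gamma-o(1)}&\text{if }0<\gamma<1.
\end{cases}
\]
\end{corollary}

\begin{remark}
The rule \eqref{eq:rule} resembles one based on a value of information. Take $\|p\|^2$ as the value function. Under \eqref{eq:decoder}, announcing the set $S$ lowers its expected next value, before the truncation at $R_2$, by
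\[
2a\sigma\langle c_t(S),p_{t-1}\rangle-\sigma^2\|c_t(S)\|^2 .
\]
The rule maximizes the term that depends on the mismatch. This term is odd in the mismatch, while the value of information in Proposition~\ref{prop:nash} is even in every coordinate. By Lemma~\ref{lem:sym} and Corollary~\ref{cor:gap}, a departure from symmetry is necessary for $0\le\gamma<1$.
\end{remark}

\begin{remark}
For $\gamma<1$, the optimal cost agrees to first order with the sequential distortion-rate function $1/(e^{2r}-a^2)$ of~\cite{tatikonda}, and the condition $\gamma<1$ is the data-rate condition $\log a<r$ of~\cite{nair}. The delivered values serve in our construction only to clear rare overflows. The gain rests on a standard feature of the model, namely, that the estimator reads the addresses of all packets. For $k=1$ the construction uses $n$ codewords per slot, but for large $k$ the search in \eqref{eq:rule} is expensive. Over any finite horizon, $\omega$ can be fixed at a value that does not increase the loss.
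\end{remark}

\subsection{Random Access}
We now remove the central scheduler, and take $a=1$. In slot $t$, sensor $j$ chooses $\delta_{t,j}\in\{0,1\}$ as a function of $\omega$, its own values $x_{1,j},\dots,x_{t,j}$, and all past channel outputs $b_1,\dots,b_{t-1}$. The output $b_t$ is ``idle'' if no sensor transmits, $(j,x_{t,j})$ if only sensor $j$ does, and ``collision'' otherwise. The estimator sees $\omega$ and $b_1,\dots,b_t$. Private randomization is covered, since it can be included in $\omega$. Let $D^{\mathrm{ra}}$ be the infimum of $\Phi$ over all such protocols and estimators.

The address of a successful packet may again have entropy $\log n$. We show that the output nevertheless reveals only a bounded amount per slot about the processes that are not delivered.

\begin{theorem}\label{thm:ra}
For all sufficiently large $n$, we have $n/24\le D^{\mathrm{ra}}\le(n-1)/2$.
\end{theorem}

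\begin{proof}
Round robin attains the upper bound. For the lower bound, we verify the hypothesis of Lemma~\ref{lem:window} with $k=1$ and $\kappa=2\log(9/4)$.

Fix a window. Give each slot the label ``idle'', ``collision'', or the index of the successful sensor. For a sequence $\iota$ of $l\le L$ labels, let $T(\iota)$ be the set of indices in it, and let $\mathcal G^\iota$ be generated by $\mathcal F_s$ and the paths of these processes in the window. The outputs that correspond to $\iota$ are $\mathcal G^\iota$-measurable. Let $\delta^\iota_{v,j}$, for $v\le l+1$, be the decision of sensor $j$ in slot $s+v$ when it is fed with these outputs. Define
\[
A^\iota_j=\big\{\delta^\iota_{v,j}=\mathds 1\{\iota_v=j\}\text{ for all }v\le l\text{ with }\iota_v\ne\text{collision}\big\}.
\]
If the actual labels are $\iota$, then all the events $A_j^\iota$ occur. For $j\in T(\iota)$, the event $A_j^\iota$ belongs to $\mathcal G^\iota$. For $j\notin T(\iota)$, it depends only on $\mathcal G^\iota$ and the path of process $j$. Put $P_j=\ProbM(A_j^\iota\mid\mathcal G^\iota)$ and
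\[
W(\iota)=\E\Big[\prod_{j\in T(\iota)}\mathds 1_{A^\iota_j}\prod_{j\notin T(\iota)}\sqrt{P_j}\Big].
\]
For $l=L$, define $\psi_j^\iota$ from the estimates that these outputs produce. By Lemma~\ref{lem:exp} and the Cauchy--Schwarz inequality, $\E[\mathds 1_{A^\iota_j}e^{\psi^\iota_j/2}\mid\mathcal G^\iota]\le\sqrt{P_j}$ for $j\notin T(\iota)$. Conditional independence then yields
\begin{equation}\label{eq:sumW}
\E\exp\Big(\frac12\sum_{j\notin T}\psi_j\Big)\le\sum_{|\iota|=L}W(\iota).
\end{equation}

We claim that the weights of the one-label extensions of $\iota$ sum to at most $\frac94W(\iota)$. For $j\notin T(\iota)$, let $\tau_j=\ProbM(\delta^\iota_{l+1,j}=1\mid A^\iota_j,\mathcal G^\iota)$, with $\tau_j=0$ if $P_j=0$. Put $Q=\prod_{j\notin T(\iota)}\sqrt{1-\tau_j}$. The extensions multiply the integrand of $W(\iota)$ as follows.
\begin{itemize}
\item The label ``collision'' adds no constraint and gives the factor $1$.
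\item Among ``idle'' and the indices in $T(\iota)$, at most one label agrees with the decisions of the sensors in $T(\iota)$. It gives the factor $Q$.
\item A new index $i$ replaces $P_j$ by $P_j(1-\tau_j)$ for $j\notin T(\iota)\cup\{i\}$, which does not depend on the path of process $i$. Integrating over that path replaces $\sqrt{P_i}$ by $P_i\tau_i\le\sqrt{P_i}\,\tau_i$. The factor is at most $\tau_i\prod_{j\ne i}\sqrt{1-\tau_j}$.
\end{itemize}
Here and below, the products and sums run over sensors outside $T(\iota)$. We have
\[
\sum_i\tau_i\prod_{j\ne i}\sqrt{1-\tau_j}\le1-Q^2 .
\]
This follows by induction on the number of sensors. Indeed, adding a sensor with $\sqrt{1-\tau}=z$ turns $Q$ into $zQ$ and makes the left side at most
\[
z(1-Q^2)+(1-z^2)Q=1-z^2Q^2-(1-z)(1-Q)(1-zQ).
\]
The total factor is thus at most $2+Q-Q^2\le9/4$, as claimed. The empty sequence has weight one, so the right side of \eqref{eq:sumW} is at most $(9/4)^L$. Jensen's inequality gives the asserted value of $\kappa$.

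Finally, take $\eta=9/n$ and $L=\lceil n/5\rceil$ in \eqref{eq:window}, and multiply by $n$. If $\Phi/n\to d<\infty$ along a sequence of protocols, then
\[
\frac{36}5-2\log\frac94\le\frac{171}2\,d+9\sqrt d .
\]
The left side exceeds $5.57$, and the right side is below $5.41$ for $d\le1/24$. Hence $\liminf D^{\mathrm{ra}}/n>1/24$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:ra} cannot be obtained by comparison with a central scheduler, whose optimal cost is $o(n)$ by Theorem~\ref{thm:main}. It shows that, for large $n$, no random-access design improves on round robin by more than a factor of twelve, however it uses idle slots and collisions. We do not claim that the constant $1/24$ is sharp.
\end{remark}

\section{Examples}\label{sec:examples}
As a first example, consider $n$ random walks and one packet per slot, so that $r=(\log n)/n$. Round robin has error $(n-1)/2$. Maximum error first, with any estimator, has error at least $n/6-1/2$. For large $n$, every random-access protocol has error at least $n/24$. The optimal central design has error $(1+o(1))\,n/(2\log n)$. Thus the Nash equilibrium of Proposition~\ref{prop:nash} has a cost of order $n$, as round robin does, while the optimum has a smaller order.

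As a second example, keep $k=1$ and take $a=n^{1/(2n)}$, which corresponds to $\gamma=1/2$. An uncorrected error then grows by the factor $\sqrt n$ during one round of $n$ slots. Every design with the linear predictor, and every design with a symmetric scheduler, has error at least $n^{2-o(1)}$. The optimal error is $(1+o(1))\,n/\log n$, only twice that for random walks.

\section{Conclusion}\label{sec:conclusion}
We determined, to first order, the optimal cost of scheduling many Gauss--Markov processes over a shared channel without restricting the scheduler or the estimator. A symmetric value of information gives an equilibrium with a linear estimator, but this equilibrium discards the information in the schedule and loses a logarithmic factor for random walks and a polynomial factor for slightly unstable processes. An odd scheduling criterion attains the optimum asymptotically, and random access cannot reach its order. Our results concern identical scalar processes and a vanishing served fraction. The exact constant for random access, the growth of the optimal cost for $\gamma\ge1$, and the case of heterogeneous processes remain open.

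\end{document}
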